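\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\std}{(S^3,\xi_{std})}
\newcommand{\cT}{\mathcal{T}}

\title{On the undecidability of universality for transverse knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no algorithm decides whether a transverse knot in the standard contact $3$-sphere is universal for contact $3$-manifolds, or whether it has a non-trivial tight branched covering. This remains true for hyperbolic knots that are universal in the smooth category. From a finite set of Wang tiles we construct a transverse knot which is universal if the tiles admit a periodic tiling, and whose non-trivial branched coverings are all overtwisted otherwise.
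\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a transverse link in $\std$. Every covering of $S^3$ branched along $L$ inherits a contact structure. We call $L$ \emph{contact universal} if every closed connected contact $3$-manifold arises in this way, and \emph{smoothly universal} if every closed connected orientable $3$-manifold does. The second notion goes back to Thurston, and smoothly universal knots were found by Hilden, Lozano and Montesinos \cite{HLM1}. A branched covering is \emph{non-trivial} if it is connected and has degree at least two.

A basic problem is to read off from a braid representative of $L$ whether its branched coverings can be tight. The following results are known.

\begin{itemize}
\item[(i)] Every closed connected contact $3$-manifold is a simple $3$-fold covering of $\std$ branched along some transverse link \cite{Gi}.
\item[(ii)] If some generator occurs in a braid word, and only with negative exponents, then the non-trivial cyclic branched coverings are overtwisted \cite{HKP}. The same holds for all non-right-veering braids \cite{Pl}.
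\item[(iii)] Ito and Kawamuro computed the fractional Dehn twist coefficient of a \emph{fully ramified} covering, one in which all local degrees along the branch set exceed one. They deduced that every fully ramified covering along a non-right-veering braid is overtwisted \cite{IK}.
\item[(iv)] All non-trivial coverings along a transverse figure-eight knot are overtwisted \cite{Ca}. The same holds for infinitely many twist knots \cite{Za}.
\item[(v)] Contact universal links exist \cite{CE}, and so do contact universal knots \cite{RV}.
\end{itemize}

One would like a criterion for arbitrary branched coverings that separates the knots in (iv) from those in (v). In this direction, Casals and Etnyre asked for conditions under which a smoothly universal knot has a contact universal representative \cite[Problem (b)]{CE}. We prove that no computable criterion separates the two kinds of transverse knots.

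A \emph{tile set} is a non-empty finite set $\cT$ with two relations $H,V\subset\cT\times\cT$. A \emph{periodic tiling} is a map $\tau:(\Z/p)^2\to\cT$, for some $p\geq1$, with
\[
(\tau(k,l),\tau(k+1,l))\in H,\qquad (\tau(k,l),\tau(k,l+1))\in V
\]
for all $k,l$. Wang tiles are a special case. By a theorem of Gurevich and Koryakov \cite{GK}, no algorithm decides whether a tile set has a periodic tiling.

\begin{theorem}\label{thm:main}
There is an algorithm which, given a tile set $\cT$, produces a braid whose closure is a transverse knot $K_\cT\subset\std$ with the following properties.
\begin{enumerate}
\item $K_\cT$ is hyperbolic and smoothly universal.
\item If $\cT$ has a periodic tiling, then every closed connected contact $3$-manifold is a non-trivial covering branched along $K_\cT$, with all local degrees at most two.
\item If $\cT$ has no periodic tiling, then every non-trivial covering branched along $K_\cT$ is overtwisted.
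\end{enumerate}
\end{theorem}

By (1), the same smooth manifolds occur as coverings in the two cases. The difference lies in the contact structures.

\begin{corollary}\label{cor:undecidable}
Fix a closed connected tight contact $3$-manifold $(M,\xi)$. Each of the following properties of a transverse knot $K\subset\std$ is undecidable, even if $K$ is known to be hyperbolic and smoothly universal.
\begin{enumerate}
\item[(a)] $K$ is contact universal.
\item[(b)] Some non-trivial covering branched along $K$ is tight.
\item[(c)] Some non-trivial covering branched along $K$ is Stein fillable.
\item[(d)] $(M,\xi)$ is a non-trivial covering branched along $K$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:degree}
For contact universal knots, the least degree of a non-trivial tight branched covering is not bounded by any computable function of the length of a braid word for the knot.
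\end{corollary}

The construction also shows that the fully ramified hypothesis in (iii) is far from removable.

\begin{corollary}\label{cor:ramified}
There is a contact universal hyperbolic knot that is the closure of a non-right-veering braid. All of its fully ramified coverings are overtwisted.
\end{corollary}

The main tool is Theorem~\ref{thm:forcing}. It modifies a knot so that, in every tight covering, prescribed pairs of meridians act with disjoint supports, while every covering with this property survives. Section~\ref{sec:base} constructs a contact universal knot whose coverings contain large toroidal grids of sheets. Section~\ref{sec:proof} expresses the rules of a tile set as disjointness conditions, and Section~\ref{sec:applications} derives the corollaries.

Several ingredients have precedents. Left-veering arcs in irregular coverings were used by Casey \cite{Ca}. The alternative between such an arc and two permutations with disjoint supports appears in Zapata's work on twist knots \cite{Za}. The moves of Lemma~\ref{lem:moves} are the classical Montesinos moves, whose contact versions are in \cite{Ca,CE}. Cubes of half twists are used to join components in \cite{RV}; see also \cite{HLM2}. Realizing arbitrary links inside the preimage of a fixed one is the usual route to universality \cite{HLM1,CE}.

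\section{Preliminaries}

Contact structures are positive and cooriented. Coverings are finite and may be disconnected. A disconnected contact manifold is called tight if all its components are.

\subsection{Contact branched coverings}

A covering $\pi:M\to S^3$ branched along $L$ has the form $(\theta,w)\mapsto(k\theta,w^r)$ near each component of $\pi^{-1}(L)$. We call $r$ the \emph{local degree} and allow $r=1$. Following \cite{HLM2}, we say that $\pi$ has \emph{type $\{1,2\}$} if all local degrees are at most two. Equivalently, all meridians act on the fiber as involutions, where the identity counts as an involution.

Suppose that $L$ is transverse to $\xi_{std}=\ker\alpha$. Choose a $1$-form $\eta$ on $M$ with $\pi^*\alpha\wedge d\eta>0$ along the components with $r>1$. For small $\varepsilon>0$ the form $\pi^*\alpha+\varepsilon\eta$ is contact. The condition on $\eta$ is convex, so by Gray's theorem the resulting contact structure is unique up to isotopy \cite{Ge,ON}. If we next branch along a transverse link in $M$ that misses the ramified components, we obtain the contact structure of the composite covering \cite[Section 2]{CE}.

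An $r$-cycle is a product of two involutions whose transpositions form a path on $r$ vertices. These are the monodromies of the Chebyshev polynomial. They allow us to lower local degrees.

\begin{lemma}\label{lem:double}
Let $J$ be a framed component of $L$. Suppose that, in the coordinates given by the framing, $\pi$ has the form $(\theta,w)\mapsto(k\theta,w^r)$ near each component of $\pi^{-1}(J)$. Let $L'$ be obtained by replacing $J$ with two parallel transverse copies. Then $\pi$ can be changed over a small neighborhood of $J$ into a covering branched along $L'$ whose local degrees over the two copies are at most two. The contact structure changes by an isotopy supported over this neighborhood. On the solid tori with $r=2$, the branching can be placed over the first copy.
\end{lemma}

\begin{proof}
A thin neighborhood of $J$ is $S^1\times D^2$, in the given framing, with contact form $d\theta+\lambda$, where $d\lambda$ is an area form on $D^2$. The two copies are $S^1\times\{w_1,w_2\}$. Replace $w\mapsto w^r$ by a branched covering $D^2\to D^2$ that agrees with it near the boundary and has the above two involutions as monodromies about $w_1$ and $w_2$. Take $\eta$ to be pulled back from the interior of the disk. The old and new contact forms are then $k\,d\theta+\lambda_0$ and $k\,d\theta+\lambda_1$, where $d\lambda_i>0$ and $\lambda_0=\lambda_1$ near the boundary. Apply Gray's theorem to the linear interpolation.
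\end{proof}

\subsection{Closed braids and colorings}

Let $D$ be a disk with $n$ punctures on its horizontal diameter and a base point $*$ at the top of $\partial D$. Let $\gamma_i$ be the segment from $*$ to the $i$th puncture, and $x_i$ the counterclockwise loop around $\gamma_i$. We regard $B_n$ as the mapping class group of the punctured disk, with $\sigma_i$ the positive half twist. By precomposition it acts on the right on the $n$-tuples of permutations of a finite set $\Omega$:
\begin{align*}
(\dots,g_i,g_{i+1},\dots)\,\sigma_i&=(\dots,g_ig_{i+1}g_i^{-1},g_i,\dots),\\
(\dots,g_i,g_{i+1},\dots)\,\sigma_i^{-1}&=(\dots,g_{i+1},g_{i+1}^{-1}g_ig_{i+1},\dots).
\end{align*}

A \emph{coloring} of $\beta\in B_n$ by $\Omega$ is a tuple $g$ with $g\beta=g$. The elements of $\Omega$ are called \emph{sheets}. Colorings correspond to coverings branched along the transverse closure $\widehat\beta$, and we write $M(\beta,g)$ for the resulting contact manifold. The tuple $g$ defines a branched covering $\Sigma\to D$, and $\beta$ has a lift $\widetilde\beta$ fixing $\partial\Sigma$. The open book $(\Sigma,\widetilde\beta)$ supports $M(\beta,g)$, and lifts of closed braids represent the lifted transverse links; see \cite[Section 3.4]{Ca} and \cite[Section 3]{IK}. In particular, if $\Sigma$ is a disk then $M(\beta,g)\cong\std$, where $\cong$ denotes contactomorphism.

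Once a coloring is fixed, words in the $x_i$ act on $\Omega$ on the right. We use the same letter for a word and its permutation. A \emph{meridian} is a word $wx_iw^{-1}$. The \emph{support} $\supp u$ is the set of sheets moved by $u$.

\begin{definition}
Permutations $u,v$ are \emph{disjoint} if $\supp u\cap\supp v=\emptyset$. They are \emph{adjacent} if every orbit of $\langle u,v\rangle$ is either a point, or a triple on which $u$ and $v$ are distinct transpositions.
\end{definition}

Note that
\begin{equation}\label{eq:disjoint}
u\text{ and }wvw^{-1}\text{ are disjoint}\iff sw\notin\supp v\ \text{ for all }s\in\supp u .
\end{equation}

Conjugation and positive stabilization of a braid are transverse isotopies, so they identify colorings and their contact manifolds. The coloring $g$ of $\beta$ corresponds to the coloring $g\rho$ of $\rho^{-1}\beta\rho$. Write $\beta^+$ for $\beta$ with a trivial strand added on the left. For $\rho\in B_n$, the colorings of the positive stabilization
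\begin{equation}\label{eq:stab}
\beta^+\,\rho^+\sigma_1(\rho^+)^{-1}
\end{equation}
are exactly the tuples $(g_0,g)$, where $g$ colors $\beta$ and $g_0$ is the first entry of $g\rho$. We always add new strands on the left, and the old generators keep their names.

\begin{lemma}\label{lem:front}
Given $\beta\in B_n$ and meridians $u_1,\dots,u_k$, one can compute a sequence of stabilizations \eqref{eq:stab} after which each coloring $g$ becomes a tuple $(u_1,\dots,u_k,\dots,g)$. If all the $u_j$ are among $x_1,\dots,x_l$, the added letters do not involve the last $n-l$ strands.
\end{lemma}

\begin{proof}
The braid $\sigma_{i-1}^{-1}\cdots\sigma_1^{-1}$ moves the $i$th entry of a tuple to the front. So \eqref{eq:stab} lets us put a copy of any entry of any $g\rho$ in front of $g$. After copying two entries $u,v$ to the front in a suitable order, we can take $\rho=\sigma_1^{\pm1}$ to create $u^{\pm1}vu^{\mp1}$. By induction on word length we can create each $u_j$. Finally, copy $u_k,\dots,u_1$ to the front. In the special case only this last step is needed.
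\end{proof}

\subsection{Moves that preserve the covering}

\begin{lemma}\label{lem:moves}
Let $g$ color $\beta$. Suppose that $g_i,g_{i+1}$ are disjoint and $k$ is even, or that they are adjacent and $k=3$. Then $g$ colors $\beta\sigma_i^k$ and $\sigma_i^k\beta$, and the contact manifold is unchanged.
\end{lemma}

\begin{proof}
We have $g\sigma_i^k=g$. The twist is supported in a disk neighborhood of $\gamma_i\cup\gamma_{i+1}$, whose preimage in $\Sigma$ is a union of disks. The lift of $\sigma_i^k$ is the identity outside these disks, so it is isotopic to the identity relative to $\partial\Sigma$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\beta$ be the split union of braids $\beta_1,\dots,\beta_k$, each colored by $\Omega$. Form a graph with a vertex for each sheet and a vertex for each orbit of each of the $k$ colorings, and join each orbit to its elements. If this graph is a tree, the covering along $\widehat\beta$ is the contact connected sum of the coverings given by all these orbits.
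\end{lemma}

\begin{proof}
The page is obtained from the pages of the orbits by boundary connected sums at the preimages of $*$, in the pattern of the tree. The monodromy is the union of their monodromies. Such an open book supports the contact connected sum \cite{Et}.
\end{proof}

An orbit of a one-strand braid contributes $\std$ to this sum, and so does any one-point orbit.

Given $\beta$ and pairs of generators $(u_1,v_1),\dots,(u_k,v_k)$, bring $u_1,v_1,\dots,u_k,v_k$ to the front by Lemma~\ref{lem:front}, and multiply on the right by $\sigma_1^3\sigma_3^3\cdots\sigma_{2k-1}^3$. We call this \emph{joining} the pairs.

\begin{lemma}\label{lem:join}
A coloring of $\beta$ in which all the pairs are adjacent extends to a coloring of the joined braid with the same contact manifold. If the pairs are the edges of a spanning tree on the set of components of $\widehat\beta$, the joined braid closes to a knot.
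\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:moves}. In the second case, each cube merges two distinct components.
\end{proof}

\section{Forcing disjoint supports}\label{sec:forcing}

\subsection{A left-veering arc}

The following is a version of fact (ii) for arbitrary coverings.

\begin{lemma}\label{lem:left}
Let $\beta$ be a braid word with $k\geq1$ letters $\sigma_1^{-1}$ and no letter $\sigma_1$, and let $g$ be a coloring. Let $\phi_j$ be the part of the word preceding the $j$th letter $\sigma_1^{-1}$, and let $h_j$ be the first entry of $g\phi_j$. If some sheet $s$ is moved by all of $h_1,\dots,h_k$, then $M(\beta,g)$ is not tight.
\end{lemma}

\begin{proof}
Put $\ell_j=\phi_j(x_1)$ for $j\leq k$ and $\ell_{k+1}=\beta(x_1)$. The letters other than $\sigma_1^{-1}$ fix $x_1$, and $\sigma_1^{-1}(x_1)=x_2$. Thus $\ell_1=x_1$ and $\ell_{j+1}=\phi_j(x_2)$. The loop $\ell_j$ acts as $h_j$, where $h_{k+1}=h_1$.

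View $s$ as a point of $\partial\Sigma$, and lift it to a point $\tilde s$ in the universal cover of its component. The other boundary points of this universal cover are linearly ordered from left to right, as seen from $\tilde s$. Let $e_j$ be the endpoint of the lift of $\ell_j$ starting at $\tilde s$.

The preimage of $\phi_j(\gamma_1\cup\dots\cup\gamma_n)$ is a spine of $\Sigma$, so it lifts to a tree. Since $h_j$ and $h_{j+1}$ move $s$, the lifts of $\ell_j$ and $\ell_{j+1}$ are homotopic to reduced paths of two edges in this tree. Their first edges lie over $\phi_j(\gamma_1)$ and $\phi_j(\gamma_2)$. Hence the paths meet only at $\tilde s$, and the second leaves to the left of the first. So $e_{j+1}$ is strictly to the left of $e_j$.

The lift of $\ell_1$ to $\Sigma$ starting at $s$ is homotopic to a properly embedded arc. Since $e_{k+1}$ is strictly to the left of $e_1$, the monodromy $\widetilde\beta$ sends this arc strictly to the left. An open book that is not right-veering supports an overtwisted contact structure \cite[Theorem 1.1]{HKM}.
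\end{proof}

\subsection{One pair of meridians}

For $\beta\in B_n$ with $n\geq2$, and $N\in\Z$, define
\[
\beta^{[N]}=(\beta\sigma_1^{2N})^{++}\,\kappa\in B_{n+2},\qquad
\kappa=\sigma_1^{-1}\sigma_2\sigma_1^{-1}\sigma_3^{-1}\sigma_2\sigma_3 .
\]
Let $R_N$ be the two-string tangle obtained by closing the first two strands of $\sigma_3^{2N}\kappa\in B_4$. The closure of $\beta^{[N]}$ is obtained from $\widehat\beta$ by replacing two parallel arcs with $R_N$.

The tangle $R_N$ is rational. To see this, first undo $\sigma_3^{2N}$ by twisting two endpoints, and write $\kappa=\sigma_1^{-1}\sigma_2\sigma_1^{-1}\sigma_2\sigma_3\sigma_2^{-1}$. The fifth, sixth, fourth and second crossings, in this order, can each be removed by twisting two neighboring endpoints. What remains is a clasp.

\begin{proposition}\label{prop:gadget}
If $\widehat\beta$ is a knot, then $\beta^{[N]}$ closes to a knot. Moreover:
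\begin{enumerate}
\item If $g=(u,v,\dots)$ colors $\beta$ and $u,v$ are disjoint, then $(u,v,g)$ colors $\beta^{[N]}$ and gives the same contact manifold.
\item Every coloring of $\beta^{[N]}$ whose covering is tight arises as in \textup{(1)}.
\item If $g=(u,v,\dots)$ colors $\beta$ and $u,v$ are adjacent, then $(u,uvu,g)$ colors $\beta^{[2]}$ and gives the same smooth manifold.
\end{enumerate}
\end{proposition}

\begin{proof}
The braid relations give
\[
\sigma_1^{-1}\bigl(\sigma_1^2\beta^{[N]}\bigr)\sigma_1
=(\beta\sigma_1^{2N})^{++}\cdot\sigma_2\cdot(\sigma_3^{-1}\sigma_2)\,\sigma_1\,(\sigma_3^{-1}\sigma_2)^{-1}.
\]
The right side is obtained from $\beta\sigma_1^{2N}$ by two stabilizations \eqref{eq:stab}, which proves the first sentence. Its colorings are the tuples $(uvu^{-1},u,g)$, where $g=(u,v,\dots)$ colors $\beta\sigma_1^{2N}$. Therefore the colorings of $\sigma_1^2\beta^{[N]}$ are the tuples $(u,v,g)$ for such $g$, with contact manifold $M(\beta\sigma_1^{2N},g)$. Now (1) follows from two applications of Lemma~\ref{lem:moves}.

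For (2), let $h$ color $\beta^{[N]}$ with tight covering. The word $\beta^{[N]}$ has two letters $\sigma_1^{-1}$ and no letter $\sigma_1$. The two permutations in Lemma~\ref{lem:left} are the first two entries of $h$, so these are disjoint. Hence $h$ also colors $\sigma_1^2\beta^{[N]}$, and $h=(u,v,g)$ as above. Since $u,v$ are disjoint, $g$ colors $\beta$.

For (3), put $w=uvu$. Applying $\sigma_3^4$ and then the letters of $\kappa$ gives
\begin{align*}
(u,w,u,v)&\mapsto(u,w,w,u)\mapsto(w,v,w,u)\mapsto(w,u,v,u)\\
&\mapsto(u,v,v,u)\mapsto(u,v,u,w)\mapsto(u,w,v,w)\mapsto(u,w,u,v).
\end{align*}
So we have a coloring. The two coverings agree outside the preimage of the ball containing $R_2$. A connected simple $3$-fold covering of a ball branched along a rational tangle is a ball. Thus in both coverings this preimage is a union of balls, and the manifolds are diffeomorphic.
\end{proof}

\subsection{Hyperbolicity}

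Call a compact $3$-manifold \emph{simple} if it is irreducible, boundary-irreducible, atoroidal and anannular. We use two known results.

\begin{itemize}
\item A proper arc in a knot exterior is homotopic, relative to its endpoints, to an arc whose exterior is simple (Myers \cite{My}).
\item Let $Y$ be simple, with boundary of genus two. Call an essential curve in $\partial Y$ \emph{degenerating} if attaching a $2$-handle along it gives a manifold that is not simple. There are finitely many separating degenerating curves, and all but finitely many degenerating curves are disjoint from one of them. This follows from the finiteness of basic degenerating curves (Scharlemann and Wu \cite{SW}).
\end{itemize}

\begin{lemma}\label{lem:hyperbolic}
Let $\widehat\beta$ be a knot and $u,v$ meridians. One can compute a braid $\beta'$, obtained from $\beta$ by conjugations and positive stabilizations, and an integer $N$, such that the first two generators of $\beta'$ are simultaneously conjugate to $u,v$ in the knot group and $(\beta')^{[N]}$ closes to a hyperbolic knot.
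\end{lemma}

\begin{proof}
It suffices to prove existence. Indeed, we can enumerate the sequences of moves, the integers $N$ and the proofs of the required equalities in the knot group. Hyperbolicity of a knot is decidable by \cite{JT} and Thurston's hyperbolization theorem.

Put $K=\widehat\beta$. A proper arc in its exterior determines a pair of meridians up to simultaneous conjugation. The pair depends only on the homotopy class of the arc, and every pair occurs. By Myers' theorem, choose an arc $\gamma$ for $(u,v)$ such that the exterior $Y$ of $K\cup\gamma$ is simple.

\smallskip\noindent
{\bf Step 1: moving $\gamma$ into a page.}
Write $S^3$ as the join of the braid axis $A$ and a second circle $A'$, so that the pages are the cones on $A$ from the points of $A'$. After a braid isotopy, $K$ is a small perturbation of a polygon made of join segments, that is, of an arc presentation \cite{Cr}. The perturbation goes around $A$ in the positive direction at each vertex on $A$.

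The edges of the polygon project to finitely many points of the torus $A\times A'$. In general position, $\gamma$ projects to a diagram that meets these points only at its ends. By an isotopy of the diagram fixing these points, make it rectangular and generic, with its first and last segments parallel to $A$. After rotating crossings, the segment parallel to $A'$ is the one nearer to $A$ at each crossing. Push all segments parallel to $A'$ into $A$ along the join lines. Now $\gamma$ is a union of arcs $\delta_0,\dots,\delta_k$ in distinct pages, where $\delta_{j-1}$ and $\delta_j$ meet at a point $q_j\in A$, and the $q_j$ are distinct.

For $j=1,\dots,k$ in turn, add a small disk transverse to $A$ at $q_j$, and attach it by a positively half-twisted band along $\delta_{j-1}$. Pushing the knot across this band and disk is a positive stabilization. Together these moves push a finger of $K$ along $\delta_0\cup\dots\cup\delta_{k-1}$. They shorten $\gamma$ to an arc in one page joining two punctures. After a conjugation we obtain a braid $\beta'$ for which $\gamma$ is the segment between the first two punctures.

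\smallskip\noindent
{\bf Step 2: choosing $N$.}
The surface $\partial Y$ is the union of a four-holed sphere $S$ around $\gamma$ and two annuli. Since $R_N$ is rational, the exterior of the closure of $(\beta')^{[N]}$ is $Y$ with a $2$-handle attached along an essential curve $c_N\subset S$. Here $c_N=T_d^{\pm N}(c_0)$, where $T_d$ is the Dehn twist about the curve $d\subset S$ separating the top endpoints from the bottom ones. The strings of $R_0$ run from top to bottom, so $c_0\neq d$. Hence $c_0$ and $d$ fill $S$, and the $c_N$ are distinct.

Suppose that all $c_N$ are degenerating. Then infinitely many of them are disjoint from one essential separating curve $c\subset\partial Y$. The inequality
\[
i(c_N,c)\geq|N|\,i(c_0,d)\,i(d,c)-i(c_0,c)
\]
of \cite[Proposition 3.4]{FM} gives $i(d,c)=0$, and then also $i(c_0,c)=0$. So $c$ is the core of one of the two annuli. These cores are non-separating, a contradiction. Thus some knot exterior in the family is simple, and hence hyperbolic.
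\end{proof}

\begin{theorem}\label{thm:forcing}
Given a braid $\beta$ that closes to a knot and a non-empty finite list of pairs of meridians, one can compute a braid $\beta^*$ that closes to a hyperbolic knot and has the following properties.
\begin{enumerate}
\item If all pairs are disjoint in a coloring of $\beta$ by $\Omega$, then $\beta^*$ has a coloring by $\Omega$ with the same contact manifold and the same local degrees.
\item If $\beta^*$ has a coloring by $\Omega$ with tight covering, then $\beta$ has a coloring by $\Omega$ with the same contact manifold in which all pairs are disjoint.
\item If in a coloring of $\beta$ the last pair is disjoint and every other pair is disjoint or adjacent, then $\beta^*$ has a coloring with the same smooth manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Treat the pairs in order. For each pair but the last, bring it to the front by Lemma~\ref{lem:front} and replace the resulting braid $\beta'$ by $(\beta')^{[2]}$. In all three parts of Proposition~\ref{prop:gadget} the old entries of the coloring are unchanged, so the remaining pairs keep their values. For the last pair use Lemma~\ref{lem:hyperbolic}; simultaneous conjugation preserves disjointness. The claims follow from Proposition~\ref{prop:gadget} by induction.
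\end{proof}

\section{A universal knot whose coverings contain grids}\label{sec:base}

\subsection{A universal link}

The next statement refines the theorem of \cite{CE}. We give a direct proof because we need control of the local degrees and of the components. A \emph{standard unknot} is the transverse closure of the one-strand braid.

\begin{proposition}\label{prop:link}
There is a transverse link $L_1$, all of whose components are standard unknots, such that every closed connected contact $3$-manifold is a covering of type $\{1,2\}$ branched along $L_1$.
\end{proposition}

\begin{proof}
In this proof braids are motions of points in a disk, written in chronological order.

\smallskip\noindent
{\bf Step 1: the link.}
Take ten punctures in $D$, and name their generators, in order,
\[
z_0,\ z_1,\ z_2,\ c',\ c'',\ c_1',\ c_1'',\ e,\ c_2',\ c_2''.
\]
Put $Z=z_0z_1z_2$, $c=c'c''$ and $c_i=c_i'c_i''$. Enlarge $D$ by a collar and regard $*$ as an eleventh puncture. Let $\beta$ be the following pure braid. First $*$ runs along the loop
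\[
\omega=z_1\cdot(ez_2e^{-1})\cdot(Zc_1)\cdot c_2^{-1}
\]
while the other punctures rest. Then the first five punctures together make two full turns. Let $L_1$ be $\widehat\beta$ together with two copies of the braid axis, parallel in the page framing.

\smallskip\noindent
{\bf Step 2: the coverings.}
Fix $n\geq3$, $m\geq2$, and a \emph{program} $t:\Z/m\to\{0,1,2\}$. Take sheets $s_i,s_i'$ for $i\in\Z/m$, and $2n-2$ further sheets. Put
\[
z_j=\prod_{t(i)=j}(s_i\ s_i'),\qquad c=(s_0\ s_1\ \cdots\ s_{m-1}).
\]
Let $c_1$ be an $(n-1)$-cycle on $s_0$ and $n-2$ of the further sheets. Let $c_2$ be an $n$-cycle on the set $W_2$ of the remaining ones, and let $e=(s_0\ r)$ for some $r\in W_2$. Factor each of $c,c_1,c_2$ into two involutions whose transpositions form a path. Color $*$ by the identity. All the transpositions together form a tree, so the covering $\Sigma$ of $D$ is a disk.

One period, that is, one pass through $\beta$, conjugates the first five colors by $(Zc)^{\pm2}$. The permutation $(Zc)^2$ sends $s_i$ to $s_{i+1}$ and $s_i'$ to $s_{i+1}'$. So $Z$ and $c$ are unchanged, and the program is shifted by one step. In particular we have a coloring of $\beta^m$. Say that a period has \emph{type} $j$ if at its start $(s_0\ s_0')$ belongs to $z_j$. By choosing $t$ we can prescribe the types of the $m$ periods arbitrarily.

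Compose the covering given by this coloring with the $m$-fold cyclic covering along the axis. The result is a covering $\std\to\std$ branched along $\widehat\beta$ and the axis. Near the axis it has the form required in Lemma~\ref{lem:double}, in the page framing. That lemma turns it into a covering of type $\{1,2\}$ along $L_1$, unramified over the strand $*$.

\smallskip\noindent
{\bf Step 3: the lifts of $*$.}
We claim that every closed $n$-braid is a sublink of the preimage of the strand $*$ for a suitable program.

The boundary of $\Sigma$ is the same at all times. So we may identify all pages with one round disk, in which the lifts of $*$ lie on $\partial\Sigma$, just inside the added collar. Let $W_1$ be the orbit of $s_0$ under $Zc_1$. It has $n$ points, of which $s_0$ and $s_0'$ are consecutive. Every factor of $\omega$ preserves $W_1\cup W_2$, and we delete all other strands. The cyclic order of these $2n$ points does not depend on $m$ or $t$.

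The loops $Zc_1$ and $c_2$ bound subdisks of $D$ whose preimages are unions of disks. Hence in each period the factor $Zc_1$ rotates the convex polygon $W_1$ by one step counterclockwise, and $c_2^{-1}$ rotates $W_2$ by one step clockwise. In a period of type $0$ nothing else happens. In type $1$ the rotations are preceded by the positive half twist on the side $s_0s_0'$ of $W_1$. In type $2$ they are preceded by a fixed braid that exchanges the strands at $s_0'$ and $r$ and returns the others to their places.

Call $n$ consecutive periods a \emph{round}, and follow the $n$ strands that start on $W_1$. Let $\Delta^2$ be the full twist in $B_n$. A round with one period of type $1$ and the rest of type $0$ performs $\sigma_i\Delta^2$, and every $i$ can be obtained by timing that period. A round entirely of type $2$ exchanges the strands on $W_1$ with those on $W_2$. While our strands are on $W_2$, a round entirely of type $0$ performs $\Delta^{-2}$.

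Thus a transfer to $W_2$, followed by $k$ rounds of type $0$ and a transfer back, performs $E\Delta^{-2k}$, where $E\in B_n$ depends only on $n$. So we can realize $P\Delta^{2\ell}E\Delta^{-2k}$ for every positive word $P$ of length $\ell$ and every $k\geq0$. Given $\rho\in B_n$, write $\rho E^{-1}=P\Delta^{-2j}$ with $P$ positive and $j\geq0$, and take $k=\ell+j$. This proves the claim.

\smallskip
Every transverse link is a closed braid \cite{Be}, which we may assume has at least three strands. By Giroux's theorem (i), any closed connected contact $3$-manifold is a simple $3$-fold covering along such a link. Compose this covering with the one above. The two are ramified over different components of $L_1$, so the composite has type $\{1,2\}$.
\end{proof}

\subsection{Grids}

Let $C=(\sigma_2\sigma_1\sigma_3\sigma_2)^3\in B_4$ be the two-strand cable of $\sigma_1^3$. Call $\beta\in B_n$ \emph{anchored} if $\beta=CB$, where $C$ is placed on the last four strands and the word $B$ does not involve the last two. For an anchored braid put
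\[
\mu=x_{n-3},\qquad x=x_{n-3}x_{n-2},\qquad y=x_{n-1}x_n,\qquad a=(xy)^3,\qquad b=y^2 .
\]
An anchored braid stays anchored when we add a split braid on the left, or join pairs that avoid the last two generators.

\begin{lemma}\label{lem:commute}
In every coloring of an anchored braid, $a$ and $b$ commute.
\end{lemma}

\begin{proof}
If $gCB=g$, then $gC$ and $g$ have the same last two entries. The braid $C$ acts on the pair $(x,y)$ as $\sigma_1^3$ does, so $xyxy^{-1}x^{-1}=y$. Thus $xyx=yxy$, and $(xy)^3$ commutes with $y$.
\end{proof}

A \emph{$p$-grid} is an orbit of $\langle a,b\rangle$ that can be identified with $(\Z/p)^2$ so that $a$ and $b$ are the two unit translations.

Let $L_2$ be the closure of the anchored braid $C\sigma_1^6\in B_4$. It consists of two parallel copies of the trefoil $\widehat{\sigma_1^3}$, with framing $6$.

\begin{lemma}\label{lem:grid}
For every $p\geq2$, the braid $C\sigma_1^6$ has a coloring by involutions of a set $\Gamma$ whose covering is $\std$, and which contains a $p$-grid $Q_0\subset\supp\mu$. Every sheet is carried into $Q_0$ by a word of length at most three in $x,y$.
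\end{lemma}

\begin{proof}
Identify $\C^2$ with the space of monic cubics whose roots $t_1,t_2,t_3$ sum to zero. The link of the discriminant is the transverse trefoil $\widehat{\sigma_1^3}$. Its group $G=\langle x,y\mid xyx=yxy\rangle$ is the braid group of the roots, where $x$ exchanges $t_1,t_2$ and $y$ exchanges $t_2,t_3$. The central element $a$ is the longitude with framing $6$.

Define $\Phi:\C^2\to\C^2$ by sending $(\zeta_1,\zeta_2)$ to the cubic with $t_1-t_3=\zeta_1^p$ and $t_2-t_3=\zeta_2^p$. This finite holomorphic map intertwines the $\C^*$-actions with weights $(1,1)$ and $(2p,3p)$. It induces a circle-equivariant covering $f:S^3\to S^3$ branched along the trefoil. Choose forms $\alpha'$ and $\alpha$ for the standard contact structures on the source and target whose Reeb fields generate the circle actions. Then $f^*\alpha$ equals $1$ on the Reeb field of $\alpha'$, and $f^*d\alpha$ is a non-negative function times $d\alpha'$. So $f^*\alpha+\varepsilon\alpha'$ is contact for all $\varepsilon>0$. By Gray's theorem the lifted contact structure is standard.

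Let $P<G$ be the pure braid group. The winding numbers of $t_1-t_3$ and $t_2-t_3$ define a homomorphism $P\to(\Z/p)^2$ with
\[
x^2\mapsto(0,0),\qquad b\mapsto(0,1),\qquad a\mapsto(1,1).
\]
If $P_0$ is its kernel, the set of sheets of $f$ is $\Gamma=P_0\backslash G$. The subset $Q_0=P_0\backslash P$ is a $p$-grid, and its points lie on $2$-cycles of $x$. The last claim of the lemma holds because $G/P$ is the symmetric group on three letters.

Every conjugate of $x^2$ maps to $(0,0)$, $(1,0)$ or $(0,1)$. Hence the stabilizer of a sheet in the peripheral group $\langle x,a\rangle$ is $\langle x^2,a^p\rangle$ or $\langle x^{2p},a^p\rangle$. So Lemma~\ref{lem:double} applies in the framing $a$, and gives a covering of type $\{1,2\}$ along $L_2$ with the same action of $x$ and $y$. The meridian $\mu$ of the first copy agrees with $x$ on the $2$-cycles of $x$. Thus $Q_0\subset\supp\mu$.
\end{proof}

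\subsection{Joining the components}

\begin{proposition}\label{prop:base}
There are an anchored braid $\beta_0$ that closes to a knot and a finite set $F$ of words in its generators with the following property. For every closed connected contact $3$-manifold $(M,\xi)$ and every $p\geq2$, there is a coloring of $\beta_0$ by a set $\Omega$ such that:
\begin{enumerate}
\item the covering is $(M,\xi)$, and $\mu$ is an involution;
\item $\supp\mu$ contains a non-empty union $Q$ of $p$-grids;
\item for every $s\in\Omega$ there is $f\in F$ with $sf\in Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Place a braid for $L_1$ to the left of $C\sigma_1^6$. Choose generators $\mu_1,\dots,\mu_k$, one on each component of $L_1\sqcup L_2$, avoiding the last two strands. Add $2k$ trivial strands on the left, with generators $y_j,e_j$. Let $\beta_0$ be obtained by joining the pairs
\[
(\mu_j,y_j),\quad(y_j,e_j)\quad(1\leq j\leq k),\qquad (e_j,e_{j+1})\quad(1\leq j<k).
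\]
It is anchored, and it closes to a knot by Lemma~\ref{lem:join}.

Let $\Omega_0$ be the set of sheets of a covering $(M,\xi)\to\std$ from Proposition~\ref{prop:link}, and put $\Omega_1=\Omega_0\times\Gamma$. Let the generators of $L_2$ act on the second factor. Let those of $L_1$ act on one slice $\Omega_0\times\{\mathrm{pt}\}$ and fix all other sheets. By Lemma~\ref{lem:split} the covering is $(M,\xi)$. Put $Q=\Omega_0\times Q_0$.

For each $j$ there is a coloring $D_j$ of $L_1\sqcup L_2$ with covering $\std$ in which $\mu_j$ is a single transposition and the other components are colored trivially. For a standard unknot take the double covering. For a trefoil take the simple $3$-fold covering along $\widehat{\sigma_1^3}$, whose page is a disk.

For every $i$ and every transposition $t_i$ of $\mu_i$ in $\Omega_1$, do the following. For each $j\neq i$ add a copy of $D_j$, and call its $\mu_j$-transposition $t_j$. Add sheets $o,o_1,\dots,o_k$ fixed by the generators of $L_1\sqcup L_2$. For each $j$ choose a point $s_j$ of $t_j$, and include $(s_j\ o_j)$ in $y_j$ and $(o_j\ o)$ in $e_j$. Let $\Omega$ be the resulting set.

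Every transposition of $\mu_j$ in $\Omega$ has served as $t_j$ exactly once. So $y_j$ and $e_j$ are well-defined involutions, and all the joined pairs are adjacent. Each step attached a tree of standard spheres at one sheet of $\Omega_1$. By Lemmas~\ref{lem:split} and~\ref{lem:join} we obtain a coloring of $\beta_0$ with covering $(M,\xi)$.

Each $D_j$ has at most three sheets. So every sheet is carried into $\Omega_1$, and from there into $Q$, by a word whose length is bounded independently of $(M,\xi)$ and $p$. Let $F$ be the set of all words of at most this length.
\end{proof}

\section{Tilings and tight coverings}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. The data $\beta_0$ and $F$ are fixed once and for all. Let $\cT$ be a tile set. We may assume that $H$ and $V$ contain no pair $(\tau,\tau)$. Indeed, we can replace $\cT$ by $\cT\times\Z/2$ and require neighboring tiles to have different second coordinates. This does not affect the existence of a periodic tiling.

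\subsection{The knot}

The set of \emph{labels} is $\Lambda=(\cT\sqcup F)\times\{0,1\}$. Labels whose first coordinate lies in $\cT$ are \emph{tile labels}. A \emph{rule} is a triple $(i,w,B)$ consisting of a label, a word and a set of labels. Its intended meaning is that if a sheet $s$ has label $i$, then $sw$ has a label in $B$. We take the following rules.
\begin{itemize}
\item For each label $i$ with first coordinate $f\in F$, the rule $(i,f,\cT\times\{0,1\})$.
\item For each label $i$ with first coordinate $\tau\in\cT$, the two rules
\[
\bigl(i,\ a,\ \{\tau':(\tau,\tau')\in H\}\times\{0,1\}\bigr),\qquad
\bigl(i,\ b,\ \{\tau':(\tau,\tau')\in V\}\times\{0,1\}\bigr).
\]
\end{itemize}
In every rule, $i\notin B$.

For each $i\in\Lambda$ and each sign $\epsilon\in\{+,-\}$, add to $\beta_0$ two trivial strands with generators $u_i^\epsilon$ and $v_i^\epsilon$. Join each of them to $\mu$. The result is an anchored braid $\beta_1$ that closes to a knot. Put
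\[
z_i^\epsilon=v_i^\epsilon\,u_i^\epsilon\,(v_i^\epsilon)^{-1},\qquad
Z_B^\epsilon=\prod_{j\in B}z_j^\epsilon\quad(B\subset\Lambda),
\]
with the product taken in any fixed order. Consider the following pairs of meridians.
\begin{itemize}
\item[(P1)] $\bigl(\mu,\ Z_\Lambda^\epsilon\,\mu\,(Z_\Lambda^\epsilon)^{-1}\bigr)$, for each $\epsilon$.
\item[(P2)] $\bigl(z_i^\epsilon,\ W z_i^{-\epsilon}W^{-1}\bigr)$ with $W=wZ_B^\epsilon w^{-1}$, for each rule $(i,w,B)$ and each $\epsilon$.
\item[(P3)] $(z_i^+,z_j^-)$, for all $i\neq j$.
\end{itemize}
The signs here are indices, not exponents. Apply Theorem~\ref{thm:forcing} to $\beta_1$ and this list, with a pair from (P3) placed last. Let $K_\cT$ be the resulting knot. It is hyperbolic, and its braid is computable from $\cT$.

\subsection{From a tight covering to a tiling}

\begin{proposition}\label{prop:tiling}
If $K_\cT$ has a non-trivial tight covering of degree $d$, then $\cT$ has a periodic tiling with $p=d!$.
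\end{proposition}

\begin{proof}
By Theorem~\ref{thm:forcing}(2), $\beta_1$ has a transitive coloring on $d$ sheets in which all listed pairs are disjoint. The meridians of a knot are conjugate and $d\geq2$, so $\supp\mu\neq\emptyset$.

Say that a sheet \emph{has label $i$} if both $z_i^+$ and $z_i^-$ move it. By (P3), if a sheet is moved by $z_i^+$ and by $z_j^-$, then $i=j$. Consequently each sheet has at most one label, and
\begin{equation}\label{eq:label}
\text{a sheet moved by both $Z_B^+$ and $Z_B^-$ has a label in $B$.}
\end{equation}

By (P1) and \eqref{eq:disjoint}, every sheet in $\supp\mu$ is moved by $Z_\Lambda^+$ and $Z_\Lambda^-$. So labeled sheets exist.

Let $s$ have label $i$, and let $(i,w,B)$ be a rule. For each sign, (P2) and \eqref{eq:disjoint} give $sW\notin\supp z_i^{-\epsilon}$, and hence $sW\neq s$. This says that $Z_B^\epsilon$ moves $sw$. By \eqref{eq:label}, $sw$ has a label in $B$. Thus all rules hold.

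The rules for $F$ show that some sheet $s$ has a tile label. The remaining rules show that the finite set of sheets with tile labels is invariant under $a$ and $b$. These permutations commute by Lemma~\ref{lem:commute}, and their orders divide $d!$. Assigning to $(k,l)$ the tile in the label of $sa^kb^l$ therefore gives a periodic tiling.
\end{proof}

This proves Theorem~\ref{thm:main}(3).

\subsection{Constructing coverings}

Fix $(M,\xi)$ and $p\geq2$. Take the coloring of $\beta_0$ by $\Omega$ from Proposition~\ref{prop:base}, and put $S=\supp\mu$.

\begin{lemma}\label{lem:marks}
For each $i,\epsilon$, let $S_i^\epsilon\subset S$ contain at most one point of each transposition of $\mu$. Then $\beta_1$ has a coloring by a set $\Omega\sqcup\bigsqcup_{i,\epsilon}O_i^\epsilon$, with covering $(M,\xi)$, such that:
\begin{enumerate}
\item the generators of $\beta_0$ act as before on $\Omega$ and fix all other sheets;
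\item $z_i^\epsilon$ is an involution that maps $S_i^\epsilon$ into $O_i^\epsilon$, and $\supp z_i^\epsilon\subset S_i^\epsilon\cup O_i^\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i,\epsilon$. For each transposition $(s\ s')$ of $\mu$ put two new sheets $o,o'$ in $O_i^\epsilon$. Name the points so that $s'\notin S_i^\epsilon$. Include $(s\ o)$ in $u_i^\epsilon$. If $s\in S_i^\epsilon$, include $(s'\ o')$ in $v_i^\epsilon$; then $z_i^\epsilon$ contains $(s\ o)$. Otherwise include $(s\ o')$ in $v_i^\epsilon$; then $z_i^\epsilon$ contains $(o'\ o)$. Both $u_i^\epsilon$ and $v_i^\epsilon$ are adjacent to $\mu$, and each new sheet is attached by one transposition. Apply Lemmas~\ref{lem:split} and~\ref{lem:join}.
\end{proof}

In such a coloring, the word $W$ of a pair (P2) fixes $O_i^+\cup O_i^-$ pointwise. This is because $w$ is a word in the generators of $\beta_0$ and $i\notin B$.

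\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Choose $p\geq2$ so that there is a tiling of $(\Z/p)^2$. We label the sheets of $S$. On each grid in $Q$, the first coordinate of the label is given by the tiling. For $s\in S\setminus Q$ it is a word $f\in F$ with $sf\in Q$. Choose the second coordinates so that they differ on the two points of each transposition of $\mu$. This labeling satisfies all the rules.

Let $S_i$ be the set of sheets with label $i$, and apply Lemma~\ref{lem:marks} with $S_i^+=S_i^-=S_i$. For a fixed sign the $z_j^\epsilon$ are pairwise disjoint. So $Z_B^\epsilon$ maps $S_j$ into $O_j^\epsilon$ for each $j\in B$. We check that all listed pairs are disjoint, using \eqref{eq:disjoint}.

For (P1), $Z_\Lambda^\epsilon$ maps $S$ into the complement of $\Omega$.

For (P2), let $s\in\supp z_i^\epsilon$. If $s\in O_i^\epsilon$, then $sW=s\notin\supp z_i^{-\epsilon}$. If $s\in S_i$, then $sw\in S_j$ for some $j\in B$. Hence $sW\in O_j^\epsilon$, which again misses $\supp z_i^{-\epsilon}$.

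For (P3), the sets $S_i\cup O_i^+$ and $S_j\cup O_j^-$ are disjoint.

By Theorem~\ref{thm:forcing}(1), $(M,\xi)$ is a covering of type $\{1,2\}$ along $K_\cT$. It has more than one sheet, so it is non-trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
It remains to prove smooth universality. Every closed oriented $3$-manifold $M$ carries a contact structure $\xi$, so we may use the coloring above with $p=2$. Split $S=S'\sqcup S''$ so that each transposition of $\mu$ has one point in each part. Choose two different labels $k,l$. Apply Lemma~\ref{lem:marks} with $S_k^+=S'$, $S_l^-=S''$, and all other sets $S_i^\epsilon$ empty.

All the $z_i^\epsilon$ are now pairwise disjoint, so the pairs (P3) are disjoint. For every $i$, one of $\supp z_i^+$ and $\supp z_i^-$ lies in $O_i^+\cup O_i^-$, which $W$ fixes pointwise. So the pairs (P2) are disjoint. Finally, the involution $Z_\Lambda^\epsilon$ fixes one point of each transposition of $\mu$ and moves the other out of $\Omega$. So the pairs (P1) are adjacent. By Theorem~\ref{thm:forcing}(3), $M$ is a covering branched along $K_\cT$.
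\end{proof}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
Stein fillable contact manifolds are tight. So by Theorem~\ref{thm:main}, $K_\cT$ has all four properties if $\cT$ has a periodic tiling, and none of them otherwise. An algorithm for any one of them would contradict \cite{GK}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Suppose there were a computable bound. Given $\cT$, compute the braid for $K_\cT$ and the corresponding bound $d$. If $\cT$ has a periodic tiling, then $K_\cT$ is contact universal, and Proposition~\ref{prop:tiling} gives a tiling with $p\leq d!$. A finite search would then decide the existence of a periodic tiling.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ramified}]
Take $K_\cT$ for a tile set with a periodic tiling. Its braid has the form $\beta^{[N]}$, in which $\sigma_1$ occurs only with negative exponents. It therefore sends the arc around the first puncture to the left. The second claim follows from \cite{IK}, or directly from Lemma~\ref{lem:left}, since in a fully ramified covering every meridian moves every sheet.
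\end{proof}

Our obstruction is overtwistedness, and it concerns one transverse representative at a time. It leaves the following open.

\begin{question}
Is it decidable whether a smooth knot type has a contact universal representative? Is it decidable whether a knot is smoothly universal?
\end{question}

\end{document}
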